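# First passage time law for Brownian motion with compound Poisson jumps: A short proof of the existence of a density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the sum of a Brownian motion with drift and an independent compound Poisson process with arbitrary jump law. We give a short, elementary proof of the theorem of Coutin and Dorobantu on the density of its first passage time over a level $x>0$.

*Keywords:* first passage time law; jump-diffusion; last jump; Lévy process

## 1. Introduction

This note simplifies the proof that the first passage time of a jump-diffusion has an everywhere differentiable distribution function.

Write $\tau_x$ for the first time at which a process $X$, starting from $0$, enters $[x,\infty[$, where $x>0$.

For a Brownian motion with drift, the density of $\tau_x$ is classical [8]. Kou and Wang [9] add double exponential jumps and find the Laplace transform of $\tau_x$. For more general jumps, Roynette *et al.* [11] obtain an integral equation for the joint Laplace transform of the passage time, the overshoot and the undershoot. Di Crescenzo *et al.* [5] decompose at the first jump to bound first passage densities from below.

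In the fluctuation theory of Lévy processes, passage by a jump and continuous passage are treated separately. Doney and Rivero [6] obtain a density for the first from the compensation formula. They point out that the law of the second can be singular. Continuous passage is studied through ladder processes by Griffin and Maller [7] and by Chaumont and Pellas [1].

For a Brownian motion with drift and arbitrary compound Poisson jumps, Coutin and Dorobantu [3] compute the derivative of $\mathbb P(\tau_x\le t)$ at every $t\ge0$. They split the difference quotients according to the number and position of the jumps. The limits require an exact formula for Gaussian averages of powers of the Brownian passage density, and a uniform integrability estimate derived from it. Building on this, Coutin and Ngom [4] show that the density is continuous.

We prove the whole theorem of [3] without that formula or that estimate. At $t=0$, we keep the splitting by the number of jumps from [3], but scaling and a symmetry replace the calculation. For $t>0$, we take no difference quotients. The last jump before $t$, which already appears in [3], gives an exact integral identity for $\mathbb P(\tau_x>t)$. The integrand is continuous because the density of $X_s$ is at most $s^{-1/2}$. Both terms of the derivative then come from the fundamental theorem of calculus.

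Section 2 states the result (Theorem 2.1). Sections 2.1 and 2.2 treat $t=0$ and $t>0$, and Section 2.3 decides when $\tau_x$ is finite. Two classical facts are proved in the Appendix.

## 2. First passage time law

Fix $m\in\mathbb R$ and $a>0$. Take a standard Brownian motion $W$, a Poisson process $N$ of intensity $a$, and random variables $Y,Y_1,Y_2,\dots$ with common distribution function $F_Y$, all independent. The jump times of $N$ are $T_1<T_2<\cdots$, and $T_0=0$.

For $z\ge0$, put $\tilde\tau_z=\inf\{t\ge0: mt+W_t\ge z\}$. Its law is given in [8], formula (5.12), page 197: for $u>0$,
$$
\Psi(u,z):=\mathbb P(\tilde\tau_z>u)=\mathbf 1_{\{z>0\}}-\int_0^u\tilde f(r,z)\,dr,
\qquad
\tilde f(u,z)=\frac{z}{\sqrt{2\pi u^3}}\,e^{-(z-mu)^2/(2u)}. \tag{1}
$$
We include the trivial case $z=0$, where $\Psi$ and $\tilde f$ vanish. The function $\tilde f$ is continuous on $]0,\infty[\times[0,\infty[$. It is bounded, uniformly in $z$, when $u$ stays in a compact subset of $]0,\infty[$.

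For $x>0$, set
$$
X_t=mt+W_t+\sum_{i=1}^{N_t}Y_i,\qquad \tau_x=\inf\{t>0:X_t\ge x\}.
$$

**Theorem 2.1** (Coutin and Dorobantu [3]). *The function $t\mapsto\mathbb P(\tau_x\le t)$ is right differentiable at $0$, with right derivative*
$$
f(0,x)=\frac a2\bigl(2-F_Y(x)-F_Y(x_-)\bigr)+\frac a4\bigl(F_Y(x)-F_Y(x_-)\bigr). \tag{2}
$$
*It is continuously differentiable on $]0,\infty[$, with derivative*
$$
f(t,x)=a\,\mathbb E\bigl(\mathbf 1_{\{\tau_x>t\}}(1-F_Y)(x-X_t)\bigr)
+\mathbb E\bigl(\mathbf 1_{\{\tau_x>T_{N_t}\}}\tilde f(t-T_{N_t},x-X_{T_{N_t}})\bigr). \tag{3}
$$
*Finally, $\tau_x$ is almost surely finite exactly when $m+a\mathbb E(Y_1)\ge0$.*

**Remark 2.2.** The last assertion presupposes that $\mathbb E(Y_1)$ is defined in $[-\infty,\infty]$. The others need no assumption on $F_Y$. Continuity of the derivative is not stated in [3]. It is due to [4], and here it is part of the proof of differentiability.

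### 2.1. The right derivative at $t=0$

We show that the derivative is determined by paths with one jump, and evaluate their contribution by scaling.

Since $\tilde f(u,x)\to0$ as $u\downarrow0$, we have $\mathbb P(\tau_x\le h,\,N_h=0)\le\mathbb P(\tilde\tau_x\le h)=o(h)$. Also $\mathbb P(N_h\ge2)=o(h)$. Given $N_h=1$, the jump time is uniform on $[0,h]$. Let $U$ be uniform on $[0,1]$ and independent of $(W,Y)$. Brownian scaling gives
$$
\mathbb P(\tau_x\le h)=ahe^{-ah}\,\mathbb P(A_h)+o(h),
$$
where
$$
A_h=\bigl\{mhv+\sqrt h\,W_v+Y\mathbf 1_{\{v\ge U\}}\ge x\ \text{ for some }v\in[0,1]\bigr\}.
$$

Put $M=\max_{U\le v\le1}W_v$. Fix an outcome and let $h$ be small enough. No $v<U$ satisfies the inequality, since $x>0$. The event $A_h$ occurs if $Y>x$ and fails if $Y<x$. If $Y=x$, division by $\sqrt h$ shows that it occurs if $M>0$ and fails if $M<0$.

By independence of increments and the reflection principle, $M$ has the law of $\sqrt U\,G+\sqrt{1-U}\,|G'|$, where $G,G'$ are standard Gaussian and $U,G,G'$ are independent. Hence $\mathbb P(M=0)=0$ and
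$$
\mathbb P(M<0)=\mathbb P(G<0)\;\mathbb P\bigl(\sqrt U\,|G|>\sqrt{1-U}\,|G'|\bigr)=\frac12\cdot\frac12,
$$
because $(U,G,G')$ and $(1-U,G',G)$ have the same law. By bounded convergence,
$$
\lim_{h\downarrow0}\frac{\mathbb P(\tau_x\le h)}h=a\,\mathbb P(Y>x)+\frac{3a}4\,\mathbb P(Y=x),
$$
which is (2).

### 2.2. The derivative at $t>0$

We write $e^{at}\,\mathbb P(\tau_x>t)$ as an integral and check that the integrand is continuous. Define
$$
D_t=\mathbf 1_{\{\tau_x>T_{N_t}\}}(x-X_{T_{N_t}}),\qquad
Z_s=\mathbf 1_{\{\tau_x\ge s\}}(x-X_s-Y)^+.
$$
Thus $D_t$ is the distance to the level just after the last jump before $t$, set to zero if passage has occurred by then. The variable $Z_s$ is the same quantity after an extra jump $Y$ at time $s$. Conditioning on the time of the last jump (Lemma 1 in the Appendix) gives, for every Borel function $\phi\ge0$,
$$
e^{at}\,\mathbb E\,\phi(t-T_{N_t},D_t)=\phi(t,x)+a\int_0^te^{as}\,\mathbb E\,\phi(t-s,Z_s)\,ds. \tag{4}
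$$
Set
$$
q(s)=\mathbb P(Z_s>0),\qquad H(s,u)=\mathbb E\,\tilde f(u,Z_s),\qquad c(t)=\mathbb E\,\tilde f(t-T_{N_t},D_t).
$$
Since $\tilde f(u,0)=0$, the function $c$ is the second term of (3).

*Step 1: The integral identity.* Taking $\phi=\tilde f$ in (4), we get
$$
e^{at}c(t)=\tilde f(t,x)+a\int_0^te^{as}H(s,t-s)\,ds. \tag{5}
$$
Given $N$ and $(Y_i)$, the time $T_{N_t}$ is deterministic, $W$ is still a Brownian motion, and $X$ has no jump in $]T_{N_t},t]$. The Markov property of $W$ therefore gives $\mathbb P(\tau_x>t)=\mathbb E\,\Psi(t-T_{N_t},D_t)$. Taking $\phi=\Psi$ in (4) and using (1), we get
$$
e^{at}\,\mathbb P(\tau_x>t)=1-\int_0^t\tilde f(r,x)\,dr+a\int_0^te^{as}\Bigl(q(s)-\int_s^tH(s,r-s)\,dr\Bigr)ds .
$$
All terms are finite, since $\int_0^\infty\tilde f(r,z)\,dr\le1$. Exchanging the integrals and using (5) yields
$$
e^{at}\,\mathbb P(\tau_x>t)=1+\int_0^te^{ar}\bigl(aq(r)-c(r)\bigr)\,dr. \tag{6}
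$$

*Step 2: The functions $q$ and $c$ are continuous on $]0,\infty[$.* Fix $s>0$. Each of $X_s$ and $X_s+Y$ is the sum of $W_s$ and an independent variable, so each has a density bounded by $s^{-1/2}$. Almost surely, then, $X$ is continuous at $s$, $X_s\ne x$ and $X_s+Y\ne x$. The first two properties imply $\tau_x\ne s$. Consequently $r\mapsto Z_r$ and $r\mapsto\mathbf 1_{\{Z_r>0\}}$ are almost surely continuous at $s$. By bounded convergence, $q$ is continuous on $]0,\infty[$ and $H$ is continuous on $]0,\infty[^2$.

By (1), $\tilde f(u,z)$ is $z/u$ times the density of $mu+W_u$ at $z$. The bound on the density of $X_s+Y$ thus gives
$$
H(s,u)\le\frac1{\sqrt s}\int_0^\infty\tilde f(u,z)\,dz
=\frac{\mathbb E\bigl((mu+W_u)^+\bigr)}{u\sqrt s}
\le\frac{|m|}{\sqrt s}+\frac1{\sqrt{su}}. \tag{7}
$$
With $s=tv$, the integral in (5) becomes $\int_0^1e^{atv}\,tH(tv,t(1-v))\,dv$. Its integrand is continuous in $t>0$. For $t\le b$, by (7), it is at most
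$$
e^{ab}\Bigl(\frac{|m|\sqrt b}{\sqrt v}+\frac1{\sqrt{v(1-v)}}\Bigr),
$$
which is integrable on $]0,1[$. By dominated convergence, $c$ is finite and continuous.

*Step 3: Differentiation.* By (6) and Step 2, $\mathbb P(\tau_x>t)$ is continuously differentiable for $t>0$, and
$$
\frac{d}{dt}\,\mathbb P(\tau_x\le t)=a\bigl(\mathbb P(\tau_x>t)-q(t)\bigr)+c(t).
$$
We saw that $\{\tau_x=t\}$ and $\{X_t+Y=x\}$ are null events. Hence $q(t)=\mathbb E\bigl(\mathbf 1_{\{\tau_x>t\}}F_Y(x-X_t)\bigr)$, and (3) follows.

### 2.3. Finiteness of the passage time

This criterion is classical, and [3] quotes it from the literature. We include the argument for completeness.

Put $\mu=m+a\mathbb E(Y_1)$. The strong laws of large numbers for $W$, $N$ and $(Y_i)$ give $X_t/t\to\mu$ almost surely. So $\sup_tX_t=\infty$ almost surely if $\mu>0$. The same holds if $\mu=0$, by Lemma 2 in the Appendix. In both cases $\tau_x$ is almost surely finite.

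If $\mu<0$, then $\sup_tX_t<\infty$ almost surely. Suppose that $\tau_x$ were almost surely finite. Restarting $X$ at successive passages, by the strong Markov property, we would find for every $n$ a finite time at which $X\ge nx$. This is a contradiction, so $\mathbb P(\tau_x=\infty)>0$. Theorem 2.1 is proved. $\square$

## Appendix

The first lemma is the usual last-renewal decomposition of a Poisson process, in the notation of Section 2.2.

**Lemma 1.** *Identity (4) holds for every $t>0$ and every Borel function $\phi\ge0$ on $]0,\infty[\times[0,\infty[$.*

*Proof.* On $\{N_t=0\}$, which has probability $e^{-at}$, we have $T_{N_t}=0$ and $D_t=x$. This gives the first term.

For $n\ge0$, the law of $(T_1,\dots,T_{n+1})$ restricted to $\{N_t=n+1\}$ has density
$$
a^{n+1}e^{-at}=ae^{-a(t-s)}\times a^ne^{-as}\qquad\text{on }\{0<t_1<\dots<t_n<s<t\}.
$$
The second factor is the density of $(T_1,\dots,T_n)$ restricted to $\{N_s=n\}$, or the probability of that event if $n=0$. Hence $T_{N_t}$ has density $ae^{-a(t-s)}$ on $]0,t[$. Moreover, given $T_{N_t}=s$, the earlier jump times are distributed as those of $N$ on $]0,s[$.

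Since $W$ and the jump sizes are independent of $N$, the conditional law of $(X_r)_{r\le s}$ is the unconditional law of $(X_r+Y\mathbf 1_{\{r=s\}})_{r\le s}$. The latter path stays strictly below $x$ exactly when $\tau_x\ge s$ and $X_s+Y<x$. So the conditional law of $D_t$ is the law of $Z_s$, which gives the second term. $\square$

The second lemma is a special case of a theorem of Chung and Fuchs [2]. We give a standard proof based on the recursion of Lindley [10].

**Lemma 2.** *If $m+a\mathbb E(Y_1)=0$, then $R=\sup\{X_n:n=0,1,\dots\}$ is almost surely infinite.*

*Proof.* Here $X_1$ is integrable and centred. If the claim fails, then $R<\infty$ almost surely, by Kolmogorov's zero–one law. The variable $R'=\sup_{n\ge1}(X_n-X_1)\ge0$ has the law of $R$ and is independent of $X_1$. From $R=\max(0,X_1+R')$ we get
$$
X_1\le R-R'=\max(-R',X_1)\le X_1^+ .
$$
The variables $R\wedge k-R'\wedge k$ are therefore dominated by $|X_1|$, and they are centred. Letting $k\to\infty$ gives $\mathbb E(R-R')=0=\mathbb E(X_1)$. This forces $R-R'=X_1$, that is, $X_1\ge-R'$ almost surely. But $X_1$ is independent of the finite variable $R'$, and its Gaussian component makes it unbounded below. This is a contradiction. $\square$
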